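# The Siegel–Weil formula for loop groups in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garland and Zhu proved a Siegel–Weil formula for the loop group of $Sp_{2n}$ and an anisotropic quadratic space of dimension $m>6n+2$ over a number field. We prove it for every nondegenerate quadratic space of dimension $m>2n+2$, whatever its Witt index, and for every loop rotation of idele norm greater than 1. This is the range of Weil's finite-dimensional theorem, and it is optimal. For $m\le 2n+2$ the Eisenstein series does not converge absolutely, and for isotropic spaces neither does the theta integral.

## 1. Introduction

### 1.1. The two sides of the formula

Let $F$ be a number field, $\mathbb A$ its adele ring, and $\psi$ a nontrivial character of $\mathbb A/F$. We use self-dual measures on the fields $F_v$, so finite-dimensional adelic spaces carry Tamagawa measure. Let $(V,(\ ,\ ))$ be a nondegenerate quadratic space of dimension $m$, with a fixed basis, and let $G=O(V)$. For an $F$-space $N$ write $N_V=N\otimes_FV$. Groups act on vectors from the right.

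Fix $n\ge1$ and put
$$R=F[[t]],\qquad M=F((t))^{2n},\qquad L_0=R^{2n},\qquad X=t^{-1}F[t^{-1}]^{2n}.$$
The residue of the standard symplectic form makes $M$ and $M_V$ symplectic spaces over $F$. We extend a function $f$ on $X_V(\mathbb A)$ to $M_V(\mathbb A)=\mathbb A((t))^{2n}\otimes V$ by the rule
$$f(z+y)=\psi(\tfrac12\langle z,y\rangle)f(z),\qquad y\in L_{0,V}(\mathbb A).\tag{1.1}$$
In the Weil representation of [Z, GZ2], a symplectic map $p$ stabilizing $L_{0,V}(\mathbb A)$ then acts by $(pf)(z)=f(zp)$. This applies to $Sp_{2n}(\mathbb A[[t]])$, to $G(\mathbb A[[t]])$, and to the reparametrizations
$$T:(a,a^*)\mapsto\big(a\circ\tau,\ (a^*\circ\tau)\,\tau'\big),\qquad a,a^*\in\mathbb A((t))^n,$$
where $\tau=q^{-1}t+\cdots\in t\mathbb A[[t]]$ and $q\in\mathbb A^\times$. **Throughout, $T$ is fixed and $|q|>1$.**

Let $\mathrm{Gr}$ be the set of $R$-lattices $U\subset M$ with $U=U^\perp$. As in [GZ2, §§6–7], the Eisenstein series and the theta integral are
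$$E(f)=\sum_{U\in \mathrm{Gr}}E(f,U),\qquad E(f,U)=\int_{(U/U\cap L_0)_V(\mathbb A)}f(z)\,dz,$$
$$I(f)=\int_{[\mathcal G]}\theta(hf)\,dh,\qquad \theta(f)=\sum_{x\in X_V}f(x).$$
Here $[\mathcal G]=G(F[[t]])\backslash G(\mathbb A[[t]])$ carries its invariant measure, of total mass 1 when $m\ge3$.

### 1.2. Previous results

* Weil [W2] proved the finite-dimensional formula for $m>2n+2$.
* Garland and Zhu [GZ2, Theorem 7.5] proved $E(f)=I(f)$ for $V$ anisotropic and $m>6n+2$. They take $\tau=q^{-1}t$, with $q_v=1$ at finite places and $|q_v|>1$ at every infinite place.
* Liu and Zhu [LZ2, §3] give an extension of that formula to isotropic $V$. Their criterion for the theta integral is $m-r>cn/\log|q|+1$, where $r$ is the Witt index and $c$ is a constant. Convergence of $\theta$ itself for all $|q|>1$ is proved in [LZ1].
* The bound $6n+2$ comes from a spherical Eisenstein series evaluated at $s=m/2$. Its convergence is proved for $s>3n+1$ in [GZ2, Theorem 5.1]. Liu [L] treats general types, with a bound that is at best $3n+1$ for $Sp_{2n}$. Over $\mathbb Q$, a theorem of Garland recalled in [GMP] gives the Godement range $s>2n+2$, which would correspond to $m>4n+4$.

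We know of no earlier proof of the loop formula for any $m\le 6n+2$.

### 1.3. New results

Use monomial coordinates on $X_V$. At an archimedean place, regard $X_V(F_v)$ as a real vector space with Euclidean norm $|\cdot|$. Call $\phi=\prod_v\phi_v$ **tame** if it satisfies the following conditions.

* For $v\mid\infty$, the restriction of $\phi_v$ to each finite-dimensional subspace extends to an entire function, and
$$|\phi_v(x+iy)|\le C\exp(-c|x|^2+|y|^2/c)\tag{1.2}$$
with $C,c>0$ independent of the subspace.
* For $v$ finite, $\phi_v$ is bounded, supported in $\varpi_v^{-k}X_V(\mathcal O_v)$, and invariant under $\varpi_v^{k}X_V(\mathcal O_v)$, for some $k$. For almost all $v$ it is the indicator function of $X_V(\mathcal O_v)$.

The basic example is $\Gamma=\prod_v\Gamma_v$, where $\Gamma_v(x)=e^{-\pi|x|^2}$ for $v\mid\infty$, and $\Gamma_v$ is the indicator function of the integral points for finite $v$. We use the letter $\Gamma$ for this function on any space with a basis.

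A **test function** is a function $f=Tb\phi$ with $b\in Sp_{2n}(\mathbb A[[t]])$ and $\phi$ tame. This class contains every $Tg\phi$ with $g$ in the adelic metaplectic loop group of $Sp_{2n}$ (Lemma 2.3). In particular it contains all the functions in [GZ2, Theorem 7.5].

**Theorem A.** *Let $V$ be any nondegenerate quadratic space of dimension $m>2n+2$, and let $f$ be a test function. Then*
$$\sum_{U\in\mathrm{Gr}}|E(f,U)|<\infty,\qquad \int_{[\mathcal G]}|\theta(hf)|\,dh<\infty,\qquad E(f)=I(f).$$

**Theorem B.** *Let $1\le m\le 2n+2$ and $f=T\Gamma$.*

1. *The series $\sum_U|E(f,U)|$ diverges.*
2. *If $V$ is isotropic, then $\theta(hf)>0$ for all $h$, and $I(f)=+\infty$.*

Part 2 holds for every $|q|>1$. It therefore contradicts the last sentence of [LZ2, Theorem 3.1] in the arXiv version, where the proof is sketched. That sentence asserts convergence for all $m\geq3$ when $|q|$ is large. We do not use that theorem.

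We also find the abscissa of convergence of the spherical series, written in terms of lattices. The height $H_T$ and the depth of a lattice are defined in §2.1.

**Theorem C.** *For real $s$, the series $\sum_{U\in\mathrm{Gr}}H_T(U)^{-s}$ converges if and only if $s>n+1$. In that case there are $C,c>0$ such that, for all $j$,*
$$\sum_{\operatorname{depth}U=j}H_T(U)^{-s}\le Ce^{-cj^2}.$$

### 1.4. Method

For Theorem C we follow Garland [G]: average over the pro-unipotent group and apply the Gindikin–Karpelevich method. The gain over [GZ2] comes from the fact that every root that occurs has negative finite part. A reduction lemma turns the averaged bound into a pointwise bound.

For Theorem A we use Weil's method of local densities and the decomposition by submodules from [GZ1]. Two further arguments are needed. A two-parameter Gindikin–Karpelevich integral shows that the local densities have no singular part. A change of polarization then makes the orthogonal group act linearly. This gives absolute convergence for isotropic $V$ and replaces the vanishing argument of [GZ2, §8].

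Besides standard facts on Weil representations, affine root systems and reduction theory, we use Weil's finite-dimensional theorem, stated in §4.2. Constants $C,c$ may change from line to line, but never depend on the depth $j$.

## 2. Preliminaries

### 2.1. Lattices and heights

For a coordinate vector over $F_v$, let $\|\cdot\|_v$ be the maximum norm if $v$ is finite, the Euclidean norm if $v$ is real, and the square of the Euclidean norm if $v$ is complex. Thus $\|ax\|_v=|a|_v\|x\|_v$. Exterior powers carry their induced bases.

Let $\epsilon_1,\dots,\epsilon_n,\epsilon_1^*,\dots,\epsilon_n^*$ be the standard symplectic basis of $F^{2n}$. Let $M'$ and $M''$ be the $F((t))$-spans of the $\epsilon_a$ and of the $\epsilon_a^*$, respectively. Define $e_i$, for $i\in\mathbb Z$, by
$$e_a=t^{-1}\epsilon_a^*,\qquad e_{1-a}=\epsilon_a\quad(1\le a\le n),\qquad e_{i-2n}=te_i.$$
Then $\langle e_i,e_{i'}\rangle=\pm\delta_{i+i',1}$. Let $L_j$ be the closed span of the $e_i$ with $i\le j$. It is an $R$-lattice, and $L_j^\perp=L_{-j}$. For $j\ge0$, the space $S_j=L_j/L_{-j}$ is symplectic of dimension $2j$.

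The **depth** of $U\in\mathrm{Gr}$ is the least $j\ge0$ with $U\subset L_j$. Lattices of depth at most $j$ correspond to $t$-stable Lagrangians of $S_j$.

Let $\mathcal N$ be the pro-unipotent group of those $u\in Sp_{2n}[[t]]$ with $e_iu\in e_i+L_{i-1}$ for all $i$. The map $T$ stabilizes $M'$, $M''$ and every $L_j$, and it normalizes $\mathcal N(\mathbb A)$. Its diagonal entries on $t^k\epsilon_a$ and $t^k\epsilon_a^*$ are $q^{-k}$ and $q^{-k-1}$.

For $p$ in the group generated by $T$ and $\mathcal N(\mathbb A)$, put
$$H_p(U)=|\det(p\mid L_0/L_{-j})|^{-1}\prod_v\|z_1p\wedge\dots\wedge z_jp\|_v,$$
where $j\ge\operatorname{depth}U$ and $z_1,\dots,z_j$ is an $F$-basis of $U/L_{-j}$. This is independent of $j$ and of the basis.

### 2.2. Finite-dimensional models

Let $S$ be a finite-dimensional symplectic $F$-space and $A$ a Lagrangian. Let $\mathcal S_A$ be the space of functions on $S(\mathbb A)$ that satisfy (1.1) for $y\in A(\mathbb A)$ and are Schwartz–Bruhat on a complement of $A$. For another Lagrangian $B$, define $\mathcal F_{B,A}:\mathcal S_A\to\mathcal S_B$ by
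$$\mathcal F_{B,A}f(z)=\int_{(B/A\cap B)(\mathbb A)}f(z+y)\psi(-\tfrac12\langle z,y\rangle)\,dy.$$
In adapted coordinates this is a partial Fourier transform. For three Lagrangians,
$$\mathcal F_{D,B}\mathcal F_{B,A}=\mathcal F_{D,A}.\tag{2.1}$$
Indeed, both sides intertwine the Heisenberg representations, so they are proportional, and both preserve the theta functional by Poisson summation [W1].

The Wigner function of $f$ (see [Fo, Chapter 1]) is
$$\mathcal W_f(z)=\int_{(S/A)(\mathbb A)}f(z+\tfrac y2)\overline{f(z-\tfrac y2)}\,\psi(-\tfrac12\langle z,y\rangle)\,dy.$$
For $x$ in a Lagrangian complement of $A$ and $a\in A(\mathbb A)$, it is an integral over that complement:
$$\mathcal W_f(x+a)=\int f(x+\tfrac y2)\overline{f(x-\tfrac y2)}\,\psi(\langle y,a\rangle)\,dy.\tag{2.2}$$
For every Lagrangian $B$, and every $p\in Sp(S)(\mathbb A)$ stabilizing $A(\mathbb A)$,
$$|\mathcal F_{B,A}f(z)|^2=\int_{B(\mathbb A)}\mathcal W_f(z+y)\,dy,\qquad \mathcal W_{pf}(z)=|\det(p\mid A)|\,\mathcal W_f(zp).\tag{2.3}$$
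The second identity is a change of variables. For the first, a Heisenberg translation reduces to $z=0$. By Fourier inversion, integrating over $A\cap B$ restricts the variable $y$ in (2.2) to the projection of $B$. One then takes $x\pm y/2$ as new variables.

We apply this to $S=S_{j,V}$ and $A=(L_0/L_{-j})_V$. A tame function or test function $f$ restricts to a factorizable element $f_j\in\mathcal S_A$. If $U$ has depth at most $j$ and $D=(U/L_{-j})_V$, then
$$E(f,U)=\mathcal F_{D,A}f_j(0).\tag{2.4}$$

### 2.3. Tame functions and reduction

Call a subset of $Sp_{2n}(\mathbb A[[t]])$ **bounded** if there is an integer $N\geq1$ such that each of its elements $o=\sum_k o_kt^k$ has these two properties:

* every $No_k$ is integral at all finite places;
* at each infinite place, the operator norms of the $o_k$ sum to at most $N$.

Products and inverses of bounded sets are bounded. The elements of a bounded set have uniformly bounded operator norm at each place, and are isometries outside a fixed finite set of places.

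**Lemma 2.1.** *Tameness is preserved by bounded loops, and by a Fourier transform at one place in finitely many variables. If $\phi$ is tame, there are an idele $\kappa$ and a constant $C$ such that*
$$|\mathcal W_{\phi_j}(z)|\le C^j\,\Gamma(\kappa z)\qquad(j\ge1).$$

*Proof.* For a bounded loop $o$, write $xo=x\alpha+x\beta$ according to $M=X\oplus L_0$. Then $(o\phi)(x)=\psi(\frac12\langle x\alpha,x\beta\rangle)\phi(x\alpha)$, and $\alpha^{\pm1}$ and $\beta$ are bounded at each place. This preserves the conditions at finite places. At an infinite place, the first factor at $x+iy$ is at most $e^{C|x||y|}$ in absolute value, so (1.2) is preserved.

Next take the Fourier transform, with kernel $e^{2\pi iu\cdot\xi}$, in $d$ real variables $u$ of a function satisfying (1.2). Shift the contour by $i\pi c\operatorname{Re}\xi$. The factor of the bound that involves these variables becomes
$$(\pi/c)^{d/2}\exp\big(-\pi^2c|\operatorname{Re}\xi|^2+\pi^2|\operatorname{Im}\xi|^2/c\big).$$
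So (1.2) persists. The new $c$ is independent of $d$, and $C$ grows at most exponentially in $d$. At a finite place the same holds for the exponent $k$ and the supremum, because the Fourier transform exchanges support and invariance. Using the kernel $\psi_v((\ ,\ ))$ only adds a fixed linear change of coordinates in each copy of $V$.

By (2.2), $\mathcal W_{\phi_j}$ is a Fourier transform in $O(j)$ variables of $\phi(x+y/2)\overline{\phi(x-y/2)}$. This function is tame in $(x,y)$, so the last assertion follows. ∎

**Lemma 2.2.** *There is a bounded set $\Omega\subset\mathcal N(\mathbb A)$ with $\mathcal N(\mathbb A)\,T=\mathcal N(F)\,T\,\Omega$.*

*Proof.* Choose a basis $N_i$ of $\mathfrak g=\mathfrak{sp}_{2n}$ consisting of maps $x\mapsto\langle x,u\rangle u$ with $u\in\mathbb Z^{2n}$. These are integral and have square zero, so $1+ct^kN_i$ is symplectic. For $k\geq1$, let $\mathcal K_k$ be the congruence subgroup modulo $t^k$. On $\mathcal K_k/\mathcal K_{k+1}\cong\mathfrak g$, the map $u\mapsto TuT^{-1}$ is $q^k$ times an automorphism independent of $k$.

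Let $\mathcal C_k\subset\mathbb A$ consist of the adeles that are integral at finite places and have ordinary absolute value at most $k^{-2}$ at infinite places. For a neighbourhood $\mathcal C$ of $0$ in $\mathfrak g(\mathbb A)$, we have $\mathfrak g(\mathbb A)=\mathfrak g(F)+a\mathcal C$ for every idele $a$ of sufficiently large norm. Indeed, by Minkowski's theorem some $F^\times$-multiple of $a\mathcal C$ contains a fixed relatively compact fundamental domain.

Since $|q|^kk^{-2[F:\mathbb Q]}\to\infty$, there is $k_0$ such that, for $k\ge k_0$, every $u_k\in\mathcal K_k(\mathbb A)$ can be written
$$u_k=\gamma_k\,u_{k+1}\,To^{(k)}T^{-1},\qquad o^{(k)}=\prod_i(1+c_{ik}t^kN_i),$$
with $\gamma_k\in\mathcal K_k(F)$, $u_{k+1}\in\mathcal K_{k+1}(\mathbb A)$ and $c_{ik}\in\mathcal C_k$.

The unipotent group $\mathcal N/\mathcal K_{k_0}$ has compact adelic quotient. So every $u\in\mathcal N(\mathbb A)$ equals $\gamma u_{k_0}To^{(0)}T^{-1}$ with $\gamma\in\mathcal N(F)$ and $u_{k_0}\in\mathcal K_{k_0}(\mathbb A)$. Here $o^{(0)}$ is a product of a constant matrix and factors $1+c_{ik}t^kN_i$ with $k<k_0$, all parameters lying in a fixed compact set. Iterating gives
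$$uT=(\gamma\gamma_{k_0}\gamma_{k_0+1}\cdots)\,T\,(\cdots o^{(k_0+1)}o^{(k_0)}o^{(0)}).$$
Both products converge $t$-adically. The second lies in a fixed bounded set because $\sum k^{-2}<\infty$. ∎

**Lemma 2.3.**

1. *If $\phi$ is tame and $g$ lies in the group $\widetilde{Sp}_{2n}(\mathbb A\langle t\rangle)$ of [GZ2], then $Tg\phi$ is a test function.*
2. *Every test function equals $\gamma T\phi$ with $\gamma\in Sp_{2n}(R)$ and $\phi$ tame.*
3. *For every test function $f$ and every $h\in G(\mathbb A[[t]])$, the series $\theta(hf)$ converges absolutely.*

*Proof.* (1) For almost all $v$, the element $g_v$ fixes $\phi_v$ [GZ2, Lemma 2.6]. At each remaining place, use the Cartan decomposition and approximate its right factor by a polynomial loop modulo a high power of $t$. This writes the image of $g_v$ as $b_vt^\lambda b_v'$, with $b_v\in Sp_{2n}(F_v[[t]])$ and $b_v'\in Sp_{2n}(F_v[t])$. Up to a scalar, the diagonal loop $t^\lambda$ acts by relabelling the variables and taking a Fourier transform in finitely many of them [GZ2, Theorem 2.1]. Now apply Lemma 2.1.

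(2) Write $Tb=uT\,b(0)$ with $u\in\mathcal K_1(\mathbb A)$, and apply Lemmas 2.2 and 2.1.

(3) We use the positivity argument of [Z, GZ2]. The factor $\gamma$ only permutes the terms, so take $f=T\phi$, where $|\phi(x)|\le C\,\Gamma(\kappa x)$. On $(M/L_0)_V(\mathbb A)$ the map $hT$ is block triangular. Its block on $e_i\otimes V$ is $q^{d_i}h(0)$, with $d_i\ge i/(2n)-1$.

The Fourier transform of $\Gamma$ is nonnegative. By Poisson summation, its sum over a translate of a lattice is therefore at most its sum over the lattice. Summing over $(L_j/L_0)_V$ in the coordinates $e_1,e_2,\dots$ successively, and letting $j\to\infty$, gives
$$\sum_{x\in X_V}|f(xh)|\le C\prod_{i\ge1}\ \sum_{y\in V}\Gamma\big(\kappa q^{d_i}yh(0)\big).$$
The $i$-th factor is $1+O(|q|^{-d_i})$, so the product converges. ∎

## 3. Convergence of the height series

### 3.1. A Gindikin–Karpelevich formula

We include the standard rank-one reduction because we need it outside the Godement range. All integrals below factor through finite-dimensional quotients of $\mathcal N$.

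The affine root system is of type $C_n^{(1)}$. It has simple roots $\alpha_0,\dots,\alpha_n$, fundamental weights $\Lambda_0,\dots,\Lambda_n$, and null root $\delta$. Put $\rho=\sum_a\Lambda_a$ and $K=\sum_a\alpha_a^\vee$.

The copy of $SL_2$ attached to $\alpha_a$ acts on the planes spanned by $e_i,e_{i+1}$ with $i\equiv\pm a\pmod{2n}$. On these planes:

* the root element $x_a(c)$ fixes $e_i$ and sends $e_{i+1}$ to $e_{i+1}\pm ce_i$;
* the element $\alpha_a^\vee(y)$ multiplies $e_i$ by $y$ and $e_{i+1}$ by $y^{-1}$.

The simple reflection $r_a$ exchanges $i$ and $i+1$ for these $i$. In this way the affine Weyl group acts on $\mathbb Z$.

Fix a place $v$. Let $I\subset\mathbb Z$ differ from $\mathbb Z_{\le0}$ by a finite set, and let $p$ lie in the group generated by $\mathcal N(F_v)$ and the $b$-th copy of $SL_2(F_v)$. Put
$$\|e_Ip\|=\Big\|\bigwedge_{i\in I,\ i>-j}e_ip\ \bmod L_{-j}\Big\|_v$$
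for large $j\not\equiv\pm b\pmod{2n}$. This is independent of $j$, since $p$ is block triangular with blocks of determinant 1.

Let $I_a=\mathbb Z_{\le-a}$. For real $\nu=\sum_a\nu_a\Lambda_a$ and an affine Weyl group element $w$, set
$$\Xi_w(p)=\prod_{a=0}^n\|e_{wI_a}p\|^{-\nu_a},\qquad J_w(p)=\int_{\mathcal N_w(F_v)\backslash\mathcal N(F_v)}\Xi_w(up)\,du.$$
Here $\mathcal N_w\subset\mathcal N$ is the common stabilizer of the lattices spanned by $\{e_i:i\in wI_a\}$, $0\le a\le n$. The root subgroups for $\Sigma(w)=\{\beta>0:w^{-1}\beta<0\}$ give coordinates on $\mathcal N_w\backslash\mathcal N$. The invariant measure $du$ is the product measure in these coordinates.

Finally, put
$$c_v(z)=\int_{F_v}\|(1,x)\|_v^{-1-z}\,dx.$$
This is decreasing in $z$, and it is finite exactly when $z>0$. For almost all $v$ it then equals $\zeta_v(z)/\zeta_v(z+1)$. Hence $\prod_vc_v(z)$ is finite exactly when $z>1$.

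**Lemma 3.1.** *As an identity in $(0,\infty]$,*
$$J_w(1)=\prod_{\beta>0,\ w\beta<0}c_v\big(\langle\nu-\rho,\beta^\vee\rangle\big).$$

*Proof.* The element $\alpha_b^\vee(y)$ multiplies the wedge $e_{wI_a}$ by $y^{\langle w\Lambda_a,\alpha_b^\vee\rangle}$. This is clear for $w=1$. It follows in general by induction, because replacing $w$ by $r_cw$ changes both exponents by $-\langle w\Lambda_a,\alpha_c^\vee\rangle\langle\alpha_c,\alpha_b^\vee\rangle$. Since $\sum_{\beta\in\Sigma(w)}\beta=\rho-w\rho$, conjugating the variable of integration gives
$$J_w(\alpha_b^\vee(y))=|y|_v^{-1-z}J_w(1),\qquad z=\langle\nu-\rho,w^{-1}\alpha_b^\vee\rangle.$$

Suppose $\ell(r_bw)>\ell(w)$, and let $\dot r_b\in SL_2$ be the standard representative of $r_b$. Then $\Sigma(r_bw)=r_b\Sigma(w)\sqcup\{\alpha_b\}$ and $\Xi_{r_bw}(p)=\Xi_w(\dot r_bp)$. By Tonelli's theorem,
$$J_{r_bw}(1)=\int_{F_v}J_w(\dot r_bx_b(c))\,dc.$$
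In $SL_2(F_v)$ we have $\dot r_bx_b(c)=x_b(c')\alpha_b^\vee(y)k$, where $k$ is an isometry and $|y|_v=\|(1,c)\|_v$. The function $J_w$ is left invariant under $\mathcal N(F_v)$ and right invariant under $k$. Thus $J_{r_bw}(1)=c_v(z)J_w(1)$. The lemma follows by induction on the length. ∎

For $\lambda\in\mathbb Z^n$ let
$$U_\lambda=\bigoplus_a\big(t^{-\lambda_a}R\epsilon_a\oplus t^{\lambda_a}R\epsilon_a^*\big).$$
The Bruhat decomposition is $\mathrm{Gr}=\bigsqcup_\lambda U_\lambda\mathcal N(F)$. Let $w=w_\lambda$ be the shortest element for which $\{e_i:i\in wI_0\}$ spans $U_\lambda$. It is increasing on $\{1-2n,\dots,0\}$, it sends positive finite roots to positive roots, and $\mathcal N_w$ is the stabilizer of $U_\lambda$ in $\mathcal N$.

If $\alpha$ is a positive finite root and $k\ge0$, then $w(\alpha+k\delta)=w\alpha+k\delta>0$. So every root in the product of Lemma 3.1 has *negative* finite part:
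$$\beta^\vee=kK-\alpha^\vee,\qquad k\ge1,\quad\alpha\text{ a positive finite root}.$$
For $s>n+1$ this gives the two inequalities we need:
$$\langle s\Lambda_0-\rho,\beta^\vee\rangle=k(s-n-1)+\langle\rho,\alpha^\vee\rangle\ge s-n>1,\tag{3.1}$$
$$\langle(s-1)\Lambda_0+\Lambda_n-\rho,\beta^\vee\rangle=k(s-n-1)+\langle\rho-\Lambda_n,\alpha^\vee\rangle>0.\tag{3.2}$$

### 3.2. The upper bound in Theorem C

Let $s>n+1$, $\lambda\ne0$ and $w=w_\lambda$. All lattices in $U_\lambda\mathcal N(F)$ have the same depth $j$, and $\max_a|\lambda_a|\le j\le2n\max_a|\lambda_a|$. For $u\in\mathcal N(\mathbb A)$ put
$$Z_\lambda(u)=\sum_{U\in U_\lambda\mathcal N(F)}H_{uT}(U)^{-s}.$$
Write $uT=\gamma To$ as in Lemma 2.2. The element $\gamma$ permutes the terms. The element $o$ changes the adelic norm of a $j$-fold wedge by a factor between $C^{-j}$ and $C^j$. Therefore $Z_\lambda(1)\le C^jZ_\lambda(u)$ for every $u$.

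Average over $\mathcal N(F)\backslash\mathcal N(\mathbb A)$ and unfold. Unipotent groups have Tamagawa number 1, so
$$Z_\lambda(1)\le C^j\int_{\mathcal N_w(\mathbb A)\backslash\mathcal N(\mathbb A)}H_{uT}(U_\lambda)^{-s}\,du.$$
Substitute $u=Tu'T^{-1}$. Since $T$ stabilizes $U_\lambda(\mathbb A)$, its diagonal entries give
$$H_{Tu'}(U_\lambda)=|q|^{\sum_a\lambda_a(\lambda_a+1)}H_{u'}(U_\lambda).$$

To compute the Jacobian, consider $\operatorname{Lie}\mathcal N/\operatorname{Lie}\mathcal N_w$. From each pair of opposite finite roots, at most one root $\alpha$ contributes to this quotient. It contributes the lines $t^k\mathfrak g_\alpha$, with $k$ running from $0$ or $1$ up to $|\alpha(\lambda)|-1$. Conjugation by $T$ is triangular, with diagonal entry $q^{k+O(1)}$ on such a line. So the Jacobian is $|q|$ raised to the power
$$\tfrac12\sum_{\alpha>0}\alpha(\lambda)^2+O(j)=(n+1)\sum_a\lambda_a^2+O(j).$$

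The remaining integral is $\prod_vJ_w(1)$ for $\nu=s\Lambda_0$. By Lemma 3.1 and (3.1), it is at most $\big(\prod_vc_v(s-n)\big)^{\ell(w)}\le C^j$. Hence
$$Z_\lambda(1)\le C^j\,|q|^{-(s-n-1)\sum_a\lambda_a^2}.$$
At most $(2j+1)^n$ values of $\lambda$ have depth $j$, and each satisfies $\sum_a\lambda_a^2\ge j^2/(4n^2)$. This proves the bound in Theorem C. Divergence for $s\le n+1$ is proved in §6. ∎

### 3.3. Two integrals over symmetric forms

Let $W=\bigoplus_{a=1}^lR/t^{k_a}R$, with $l\geq1$ and all $k_a\ge1$, and give it the monomial basis. Let $\mathcal B_W$ be the space of symmetric $F$-bilinear forms $\sigma$ on $W$ with $\sigma(tx,y)=\sigma(x,ty)$. We also view $\sigma$ as a map $W\to W^*$.

For $\sigma\in\mathcal B_W(F_v)$, let $\Delta_v(\sigma)$ be the norm of the vector of all minors of $\sigma$, including the empty minor 1. Define $\Delta_v'(\sigma)$ in the same way for the restriction of $\sigma$ to $tW\times W$. These are the norms of the Plücker vectors of the graphs of $\sigma$ and of $\sigma|_{tW}$. Put $\Delta=\prod_v\Delta_v$. For $\sigma'$ in a fixed compact subset of $\mathcal B_W(\mathbb A)$,
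$$C^{-1}\Delta(\sigma)\le\Delta(\sigma+\sigma')\le C\Delta(\sigma).\tag{3.3}$$

**Lemma 3.2.** *If $s>l+1$, then*
$$\int_{\mathcal B_W(\mathbb A)}\Delta^{-s}\,d\sigma<\infty,\qquad\text{and}\qquad\int_{\mathcal B_W(F_v)}\Delta_v^{1-s}(\Delta_v')^{-1}\,d\sigma<\infty\quad\text{for every }v.$$

*Proof.* Apply §3.1 with $l$ in place of $n$, with $\lambda=(k_1,\dots,k_l)$ and $w=w_\lambda$. Identify
$$(U_\lambda+L_0)/(U_\lambda\cap L_0)=W\oplus W^*,$$
where $W$ is the image of $U_\lambda$ and $W^*$ is the image of $L_0$. The lattices $U\in\mathrm{Gr}$ with $U+L_0=U_\lambda+L_0$ correspond to the graphs of the forms $\sigma\in\mathcal B_W$. Each is $U_\lambda u_\sigma$, where $u_\sigma\in\mathcal N$ fixes the $\epsilon_a^*$ and
$$\epsilon_au_\sigma=\epsilon_a+\sum_bc_{ab}\epsilon_b^*,\qquad c_{ab}=c_{ba}\in t^{\max(k_a,k_b)}R.$$
Let $\mathcal N'\subset\mathcal N$ be the stabilizer of $U_\lambda+L_0$. It follows that $\mathcal N_w\backslash\mathcal N'\cong\mathcal B_W$. The invariant measure on this quotient is translation invariant, so it is a Haar measure.

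The set $wI_l$ is obtained from $wI_0$ by deleting the indices of the $l$ vectors $t^{-k_a}\epsilon_a$. Also, $u_\sigma$ acts unipotently on the coordinate lattice $U_\lambda\cap L_0$. Consequently
$$\|e_{wI_0}u_\sigma\|=\Delta_v(\sigma),\qquad\|e_{wI_l}u_\sigma\|=\Delta_v'(\sigma).$$

By Lemma 3.1 and (3.1), the adelic integral of $\Xi_w$ over $\mathcal N_w\backslash\mathcal N$ is finite for $\nu=s\Lambda_0$. By (3.2), each local integral is finite for $\nu=(s-1)\Lambda_0+\Lambda_l$. In either case, Fubini's theorem over $\mathcal N'\backslash\mathcal N$ shows that $\int\Xi_w(u_\sigma u)\,d\sigma$ is finite for some $u$. The wedges lie in fixed finite-dimensional spaces, so removing this fixed $u$ changes the integrand by a bounded factor. ∎

## 4. The formula for one module of finite length

Keep $W$ as in §3.3. The form on $V$ gives a pairing of $W_V$ with $W_V^*=W^*\otimes V$. Put $Q_\sigma(x)=\frac12\langle x,\sigma x\rangle$, and define $Q:W_V\to\mathcal B_W^*$ by $\langle Q(x),\sigma\rangle=Q_\sigma(x)$. For a local or adelic Schwartz–Bruhat function $\Phi$ on $W_V$, put
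$$\Phi^*(\sigma)=\int\Phi(x)\psi(Q_\sigma(x))\,dx.$$
Call $x\in W_V$ **generating** if its $m$ components generate the $R$-module $W$.

**Proposition 4.1.** *Let $m>2l+2$, and let $\Phi$ be a factorizable Schwartz–Bruhat function on $W_V(\mathbb A)$. Then*
$$\int_{[\mathcal G]}\ \sum_{x\in W_V\ \mathrm{generating}}\Phi(xh)\,dh=\sum_{\sigma\in\mathcal B_W(F)}\Phi^*(\sigma),$$
*and both sides converge absolutely.*

The corresponding result of [GZ1] requires $m>6l+2$ and a condition on the Witt index. We assume $m>2l+2$ for the rest of this section.

Write $x=(x_1,\dots,x_l)$, with $x_a=\sum_{k<k_a}x_{a,k}t^k$ and $x_{a,k}\in V$. Then $x$ is generating if and only if $x_{1,0},\dots,x_{l,0}$ are linearly independent. In suitable $F$-linear coordinates on $\mathcal B_W^*=\operatorname{Sym}^2_RW$,
$$Q(x)=\big((x_a,x_{a'})\bmod t^{\min(k_a,k_{a'})}\big)_{a\le a'}.$$
For $k\ge1$, the coefficient of $t^k$ is
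$$(x_{a,k},x_{a',0})+(x_{a,0},x_{a',k})+(\text{terms involving only lower coefficients}).\tag{4.1}$$
If $x$ is generating, the part of (4.1) that is linear in the $x_{a,k}$ is surjective. So is the differential of the Gram map in the $x_{a,0}$. Thus $Q$ is a submersion on the generating locus.

Let $Y_b$ be the variety of generating $x$ with $Q(x)=b$, and let $\omega_b=dx/dQ$ be its gauge form.

### 4.1. Local densities

**Lemma 4.2.** *Let $\Phi$ be a Schwartz–Bruhat function on $W_V(F_v)$. Then $|\Phi^*|\le C\Delta_v^{-m/2}$. For almost all $v$ one has $|\Gamma_v^*|=\Delta_v^{-m/2}$. For every $b\in\mathcal B_W^*(F_v)$,*
$$\int_{\mathcal B_W(F_v)}\Phi^*(\sigma)\psi_v(-\langle b,\sigma\rangle)\,d\sigma=\int_{Y_b(F_v)}\Phi\,|\omega_b|.\tag{4.2}$$

*Proof.* **A decay estimate.** With the local form of (2.2), for $\eta\in W_V^*(F_v)$ we have
$$\Big|\int\Phi(x)\psi_v\big(Q_\sigma(x)+\langle x,\eta\rangle\big)dx\Big|^2=\int\mathcal W_\Phi(x,\sigma x+\eta)\,dx.\tag{4.3}$$
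Let $\|\eta\|_\sigma=\min_x\|(x,\sigma x+\eta)\|_v$, and use the same notation on $W^*(F_v)$. The right side of (4.3) integrates a Schwartz–Bruhat function over an affine subspace at distance $\|\eta\|_\sigma$ from the origin. The measure $dx$ is $\Delta_v(\sigma)^{-m}$ times the measure given by orthonormal coordinates on that subspace. Hence
$$\Big|\int\Phi(x)\psi_v\big(Q_\sigma(x)+\langle x,\eta\rangle\big)dx\Big|\le C\,\Delta_v(\sigma)^{-m/2}(1+\|\eta\|_\sigma)^{-l-1}.\tag{4.4}$$
At an infinite place, $C$ is bounded by a Schwartz seminorm of $\Phi$. For almost all $v$ we have $\mathcal W_{\Gamma_v}=\Gamma_v$. Taking $\eta=0$ proves the first two assertions.

**The measure $\mu_b$.** By Lemma 3.2, $\Phi^*$ is integrable. Denote the left side of (4.2) by $\mu_b(\Phi)$. As a function of $b$, it is the continuous density of the measure $Q_*(\Phi\,dx)$. For fixed $b$, it is therefore a positive tempered distribution in $\Phi$, and so a positive tempered measure.

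If $\Phi$ has compact support in the generating locus, the right side of (4.2) is also a continuous density of $Q_*(\Phi\,dx)$. So $\mu_b$ agrees with $|\omega_b|$ on that locus. It remains to prove that the non-generating points have $\mu_b$-measure zero.

**There is no singular mass.** Fix Schwartz–Bruhat functions $\Phi\ge0$ on $W_V(F_v)$ and $\chi\ge0$ on $V(F_v)$, with $\chi(0)>0$. Let $\xi$ range over the $l$-dimensional space $(tW)^\perp\subset W^*(F_v)$. It defines $\xi(x)\in V(F_v)$, and we put $\Phi_\xi(x)=\Phi(x)\chi(\xi(x))$.

Write $\chi$ as the Fourier transform of $\hat\chi$, and apply (4.4) with $\eta=\xi\otimes y$. Since $\|\xi\otimes y\|_\sigma=\|\xi\|_\sigma\|y\|_v$,
$$\begin{aligned}\int|\Phi_\xi^*(\sigma)|\,d\xi&\le C\Delta_v(\sigma)^{-m/2}\iint|\hat\chi(y)|\,(1+\|\xi\|_\sigma\|y\|_v)^{-l-1}\,d\xi\,dy\\&\le C\Delta_v(\sigma)^{-m/2}\operatorname{vol}\{\xi:\|\xi\|_\sigma\le1\}\int|\hat\chi(y)|\,\|y\|_v^{-l}\,dy.\end{aligned}$$
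The last integral is finite because $l<m$.

To find the volume, wedge the Plücker vector of the graph of $\sigma$ with the $l$ coordinate vectors spanning $(tW)^\perp$. Up to sign, the nonzero coordinates of the result are the minors of $\sigma|_{W\times tW}$, so its norm is $\Delta_v'(\sigma)$. In the quotient norm $\|\cdot\|_\sigma$, the wedge of those $l$ vectors thus has norm $\Delta_v'(\sigma)/\Delta_v(\sigma)$. The volume is therefore a constant times $\Delta_v(\sigma)/\Delta_v'(\sigma)$.

Tonelli's theorem and the second integral of Lemma 3.2 now give
$$\int\Phi(x)\Big(\int\chi(\xi(x))\,d\xi\Big)d\mu_b(x)=\int\mu_b(\Phi_\xi)\,d\xi\le C\int\Delta_v^{1-m/2}(\Delta_v')^{-1}d\sigma<\infty.$$
If $x$ is not generating, the linear map $\xi\mapsto\xi(x)$ has a nonzero kernel, so the inner integral on the left is infinite. Since $\Phi\ge0$ was arbitrary, such $x$ form a $\mu_b$-null set. ∎

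### 4.2. Orbital integrals

**Weil's theorem** ([W2, Theorems 2 and 5]). *Let $m>2l+2$ and $b_0\in\operatorname{Sym}_l(F)$. Let $Y^0\subset V^l$ be the variety of linearly independent $l$-tuples with Gram matrix $b_0$. Let $\omega^0$ be the quotient of the invariant volume forms on $V^l$ and $\operatorname{Sym}_l$. Then $\prod_v|\omega^0|_v$ defines a measure on $Y^0(\mathbb A)$ without convergence factors. If $dg$ has total mass 1, the following equality of measures holds:*
$$\int_{G(F)\backslash G(\mathbb A)}\sum_{y\in Y^0(F)}\Psi(yg)\,dg=\int_{Y^0(\mathbb A)}\Psi\,|\omega^0|\qquad(\Psi\ge0\text{ Borel}).$$

**Lemma 4.3.** *Let $b\in\mathcal B_W^*(F)$, and let $\Phi=\prod_v\Phi_v$ be Schwartz–Bruhat with all $\Phi_v\ge0$. Then*
$$\int_{[\mathcal G]}\sum_{x\in Y_b(F)}\Phi(xh)\,dh=\prod_v\int_{Y_b(F_v)}\Phi_v\,|\omega_b|_v.$$

*Proof.* Let $b_0$ be the constant term of $b$. Taking constant terms gives a map $Y_b\to Y^0$. By (4.1), each fibre $Y_{b,y}$ is a nonempty affine space. It carries the gauge form $\omega_y=dx'/dQ'$, where primes denote the coefficients of positive degree, and $\omega_b=\pm\omega^0\wedge\omega_y$.

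Let $\mathcal G_1$ be the kernel of $G[[t]]\to G$. It acts through a finite-dimensional unipotent group and preserves each $\omega_y$. We claim that it is transitive on $Y_{b,y}$ over every field over which $y$ is defined.

Suppose two points $x,\tilde x$ of the fibre agree modulo $t^k$, where $k\geq1$. For $k_a>k$ put $d_a=\tilde x_{a,k}-x_{a,k}$. By (4.1), $(d_a,y_{a'})+(y_a,d_{a'})=0$ whenever $k_a,k_{a'}>k$. Since the $y_a$ are independent, there is $Z\in\mathfrak{so}(V)$ with $y_aZ=d_a$ for all these $a$. Then $x\exp(t^kZ)$ and $\tilde x$ agree modulo $t^{k+1}$. The claim follows by induction.

Put $\Psi_v(y)=\int_{Y_{b,y}(F_v)}\Phi_v|\omega_y|_v$. For almost all $v$, the linear maps in (4.1) are surjective over $\mathcal O_v$ when $y\in Y^0(\mathcal O_v)$, and so $\Psi_v(y)=1$ there. Let $\Psi=\prod_v\Psi_v$.

Unipotent groups have Tamagawa number 1, and $G(F_v)$ preserves $|dx'|_v$ and $Q'$. Unfolding therefore gives, for $g\in G(\mathbb A)$,
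$$\int_{\mathcal G_1(F)\backslash\mathcal G_1(\mathbb A)}\sum_{x\in Y_b(F)}\Phi(xug)\,du=\sum_{y\in Y^0(F)}\Psi(yg).$$
By Weil's theorem, the integral of this over $g$ is $\prod_v\int_{Y^0(F_v)}\Psi_v|\omega^0|_v$. Fubini's theorem at each place finishes the proof. ∎

### 4.3. Proof of Proposition 4.1

Every Schwartz–Bruhat function is a linear combination of nonnegative ones, so we may assume that all $\Phi_v\ge0$. By Lemma 4.2, $|\Phi^*|\le C\Delta^{-m/2}$. By Lemma 3.2 and (3.3), the series
$$\Pi(\sigma')=\sum_{\sigma\in\mathcal B_W(F)}\Phi^*(\sigma+\sigma')$$
converges absolutely and locally uniformly. It defines a continuous function on the compact group $\mathcal B_W(\mathbb A)/\mathcal B_W(F)$.

By Lemmas 4.2 and 4.3, the Fourier coefficient of $\Pi$ at $b\in\mathcal B_W^*(F)$ is
$$\int_{[\mathcal G]}\sum_{x\in Y_b(F)}\Phi(xh)\,dh\ \ge0.$$
A continuous function on a compact abelian group with nonnegative Fourier coefficients has an absolutely convergent Fourier series. Evaluating this series at $0$ proves the proposition. ∎

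## 5. Proof of Theorem A

For $\gamma\in Sp_{2n}(R)$ we have $E(\gamma f,U)=E(f,U\gamma)$ and $\theta(h\gamma f)=\theta(hf)$. By Lemma 2.3 we may therefore assume that $f=T\phi$ with $\phi$ tame.

**Step 1: the Eisenstein series.** Let $U$ have depth $j\ge1$. By (2.3), (2.4) and Lemma 2.1,
$$|E(T\phi,U)|^2\le C^j\,|\det(T\mid L_0/L_{-j})|^m\int_{(U/L_{-j})_V(\mathbb A)}\Gamma(\kappa zT)\,dz.$$
If $z_1,\dots,z_j$ is a basis of $U/L_{-j}$, the integral equals
$$\Big(\int_{\mathbb A}\Gamma(\kappa x)\,dx\Big)^{jm}\prod_v\|z_1T\wedge\dots\wedge z_jT\|_v^{-m}.$$
So $|E(T\phi,U)|\le C^jH_T(U)^{-m/2}$. Since $m/2>n+1$, Theorem C gives, for every tame $\phi$,
$$\sum_{\operatorname{depth}U=j}|E(T\phi,U)|\le C^je^{-cj^2}.\tag{5.1}$$
In particular $E(f)$ converges absolutely.

**Step 2: a change of polarization.** Write $\theta(hf)=f(0)+\sum_{j\ge1}\Theta_j(h)$, where $\Theta_j(h)$ is the sum of $f(xh)$ over all
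$$x=\sum_{i=1}^je_i\otimes x_i,\qquad x_i\in V,\quad x_j\ne0.$$
Fix $j$. The images of $M'\cap L_j$ and $M''\cap L_j$ are complementary $t$-stable Lagrangians of $S_j$. Let $P$ be the one containing $e_j$, and let $B$ be the other. Let $P^-\subset P$ be the submodule on which the $e_j$-coordinate vanishes.

Put $\mathcal F=\mathcal F_{B_V,A}$, with $A=(L_0/L_{-j})_V$, and let $\Phi$ be the restriction of $\mathcal Ff_j$ to $P_V(\mathbb A)$. Up to signs of the variables, $\Phi$ is the Fourier transform of $f_j$ in those $x_i$ for which $e_i\in B$. The variable $x_j$ is not transformed.

Every $h\in G(\mathbb A[[t]])$ stabilizes $A$, $P_V$ and $B_V$, and preserves the measure on $(B_V/A\cap B_V)(\mathbb A)$. So $h$ commutes with $\mathcal F$, and Poisson summation gives
$$\Theta_j(h)=\sum_{y\in P_V\setminus P_V^-}\Phi(yh)=\sum_{W\not\subset P^-}\ \sum_{y\in W_V\text{ generating}}\Phi(yh).\tag{5.2}$$
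Here $W$ runs over $R$-submodules of $P$. Since $P$ has at most $n$ generators, so does each $W$. Thus Proposition 4.1 applies to each $W$.

The $t$-stable Lagrangians of $P\oplus B$ correspond bijectively to pairs $(W,\sigma)$, where $W\subset P$ is a submodule and $\sigma\in\mathcal B_W$. The module $W$ is the projection of the Lagrangian to $P$, and the Lagrangian is the graph of $\sigma:W\to B/(B\cap W^\perp)=W^*$. The corresponding lattice $U$ has depth exactly $j$ if and only if $W\not\subset P^-$. By (2.1) and (2.4),
$$E(f,U)=\int_{W_V(\mathbb A)}\Phi(x)\psi(Q_\sigma(x))\,dx.\tag{5.3}$$
Combining (5.2), (5.3) and Proposition 4.1, we obtain
$$\int_{[\mathcal G]}\sum_{y\in P_V\setminus P_V^-}\Phi(yh)\,dh=\sum_{\operatorname{depth}U=j}E(f,U),\tag{5.4}$$
provided that $\Phi\ge0$ or that the left side converges absolutely.

**Step 3: a positive majorant.** By (2.3) and Lemma 2.1, there is an idele $\kappa'$, independent of $j$, such that
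$$|\mathcal F\phi_j(y)|\le C^j\,\Gamma(\kappa'y),\qquad y\in P_V(\mathbb A).$$
Let $\varphi(x)=\Gamma(\kappa'x)$ on $V(\mathbb A)$, and let $\hat\varphi$ be its Fourier transform. Suppose that $P$ comes from $M'$; otherwise exchange $M'$ and $M''$ in the next formula. Define
$$\phi^+\Big(\sum_{i\ge1}e_i\otimes x_i\Big)=\prod_{e_i\in M'}\varphi(x_i)\prod_{e_i\in M''}\frac{\hat\varphi(x_i)}{\hat\varphi(0)}.$$
This function is tame, and only two such functions occur as $j$ varies. Fourier inversion gives $\mathcal F\phi^+_j(y)=\hat\varphi(0)^{-d}\,\Gamma(\kappa'y)$ for some $0\le d\le j$. Hence $|\mathcal F\phi_j|\le C^j\mathcal F\phi_j^+$ on $P_V(\mathbb A)$.

The map $T$ stabilizes $A$, $P_V$ and $B_V$, so it commutes with $\mathcal F$ up to a positive scalar. Let $\Phi^+$ be the function that Step 2 attaches to $T\phi^+$. Then $|\Phi|\le C^j\Phi^+$. Applying (5.4) to $\Phi^+\ge0$ and (5.1) to $\phi^+$ gives
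$$\int_{[\mathcal G]}\sum_{y\in P_V\setminus P_V^-}|\Phi(yh)|\,dh\le C^j\sum_{\operatorname{depth}U=j}E(T\phi^+,U)\le C^je^{-cj^2}.$$

It follows that $\sum_j\int|\Theta_j|\,dh<\infty$, so $\theta(hf)$ is integrable. It also follows that (5.4) holds for $f$:
$$\int_{[\mathcal G]}\Theta_j(h)\,dh=\sum_{\operatorname{depth}U=j}E(f,U).$$
The only lattice of depth 0 is $L_0$, and $E(f,L_0)=f(0)$. Summing over $j$ gives $I(f)=E(f)$. ∎

## 6. Optimality

### 6.1. Divergence in Theorem C, and Theorem B(1)

Take $\lambda=(-1,\dots,-1)$. The cell $U_\lambda\mathcal N(F)$ consists of the graphs $U_\sigma$ in $S_n$ of the forms $\sigma\in\operatorname{Sym}_n(F)$. The map $T$ acts trivially on $S_n$, so $H_T(U_\sigma)=\Delta(\sigma)$.

The element $w=w_\lambda$ satisfies $w(-n)=-2n$ and $w(1-n)=1$. Thus $w\alpha_n=\delta+\alpha_0$, and $\beta=\delta-\alpha_n$ satisfies $w\beta<0$. For this root, $\langle s\Lambda_0-\rho,\beta^\vee\rangle=s-n$. For almost all $v$, every factor $c_v$ is at least 1. For such $v$, Lemma 3.1 gives
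$$\int_{\operatorname{Sym}_n(F_v)}\Delta_v^{-s}\,d\sigma\ge c_v(s-n).$$

Let $s\le n+1$. Let $\mathcal A\subset\operatorname{Sym}_n(\mathbb A)$ be the open subgroup obtained by restricting $\sigma_v$ to compact open subgroups at finitely many finite places. The product $\prod_vc_v(s-n)$ diverges even after finitely many factors are removed, so $\int_{\mathcal A}\Delta^{-s}\,d\sigma=\infty$. The rational points are cocompact in $\mathcal A$. By (3.3),
$$\sum_{\sigma\in\mathcal A\cap\operatorname{Sym}_n(F)}\Delta(\sigma)^{-s}=\infty.\tag{6.1}$$
This completes the proof of Theorem C.

For $f=T\Gamma$ we have $E(f,U_\sigma)=\prod_v\Gamma_v^*(\sigma)$. The identity (4.3) holds for every $m$. It gives $|\Gamma_v^*|=\Delta_v^{-m/2}$ at almost all finite places. At infinite places it gives $|\Gamma_v^*|\ge c\Delta_v^{-m/2}$, because $\mathcal W_{\Gamma_v}$ is a positive Gaussian. At each remaining place, $\Gamma_v^*$ is a nonzero constant on a compact open subgroup. So (6.1) with $s=m/2$ proves Theorem B(1). ∎

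### 6.2. Proof of Theorem B(2)

Write $x\in X_V$ as $x'+x''$ according to $M=M'\oplus M''$. The map $hT$ stabilizes the two isotropic spaces $M'_V(\mathbb A)$ and $M''_V(\mathbb A)$. Let $\alpha$ be the map it induces on $X_V(\mathbb A)$. By (1.1),
$$f(xh)=\psi(\mathfrak b(x',x''))\,\Gamma(x'\alpha)\,\Gamma(x''\alpha)$$
for a bilinear form $\mathfrak b$ that depends on $h$.

For fixed $x'$, the sum over $x''$ in any $F$-subspace is nonnegative. This follows from Poisson summation for finite-dimensional subspaces, and then from Lemma 2.3(3) in general. The same holds with $x'$ and $x''$ exchanged. So $\theta(hf)$ can only decrease if we restrict first $x'$ and then $x''$ to subspaces. In particular $\theta(hf)\ge f(0)=1$. This settles the case $m=2$, where $G(F)\backslash G(\mathbb A)$ has infinite volume.

Now let $m\ge3$, and let $y_0\in V$ be a nonzero isotropic vector. Restrict the sum to $x=t^{-1}u\otimes y_0$ with $u=(u',u'')\in F^{2n}$. Put $y=y_0h(0)$ and $\|y\|=\prod_v\|y\|_v$. The phases are trivial, because $\langle u,u\rangle=0$ and $(y,y)=0$. Keeping only the zero term after Poisson summation gives
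$$\theta(hf)\ge\sum_{u',u''\in F^n}\Gamma(qu'\otimes y)\,\Gamma(u''\otimes y)\ge c\,\|y_0h(0)\|^{-2n}.$$

Take a Siegel set for $G$ attached to an isotropic flag beginning with $Fy_0$. Its map to $G(F)\backslash G(\mathbb A)$ has fibres of bounded size. Consider the part of it where the torus coordinate scaling $y_0$ has norm $a\in(0,1)$ small, and all other coordinates lie in compact sets. There $\|y_0g\|$ is comparable to $a$. The Haar measure in this coordinate is $a^{m-2}\,da/a$, since the stabilizer of $Fy_0$ has unipotent radical of dimension $m-2$. Thus, for some $a_0>0$,
$$I(f)\ge c\int_0^{a_0}a^{m-2-2n}\,\frac{da}a.$$
This is infinite when $m\le2n+2$. ∎
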